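# An elementary proof of Hölder regularity for Maxwell's equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberti proved that weak solutions of the time-harmonic Maxwell equations with Hölder continuous complex coefficients are Hölder continuous up to the boundary. We give a short proof that uses only $L^2$ estimates and quotes no elliptic regularity theorem. On a box of size $r$, Poincaré's line integral shows that the field is a gradient up to an error of order $r$. This is smaller than the error of order $r^\alpha$ made in freezing the coefficients, so the field can be treated as if it were a gradient. The proof covers all $\alpha\in(0,1)$, bianisotropic media, and $C^{1,\alpha}$ domains of any topology.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded domain and let $\omega\in\mathbb C\setminus\{0\}$. Consider the system

$$
\begin{cases}
\operatorname{curl}H=i\omega(\varepsilon E+\xi H)+J_e&\text{in }\Omega,\\
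\operatorname{curl}E=-i\omega(\zeta E+\mu H)+J_m&\text{in }\Omega,\\
E\times\nu=G\times\nu&\text{on }\partial\Omega.
\end{cases}\tag{1}
$$

Write $H(\operatorname{curl},\Omega)=\{f\in L^2(\Omega;\mathbb C^3):\operatorname{curl}f\in L^2\}$. A *weak solution* is a pair $E,H\in H(\operatorname{curl},\Omega)$ that satisfies the two equations almost everywhere, and the boundary condition in the sense that

$$
\int_\Omega (E-G)\cdot\operatorname{curl}\Psi=\int_\Omega\operatorname{curl}(E-G)\cdot\Psi
\qquad\text{for all }\Psi\in H(\operatorname{curl},\Omega).\tag{2}
$$

The dot product is bilinear throughout.

**Theorem.** *Let $0<\alpha<1$ and let $\Omega$ be of class $C^{1,\alpha}$. Suppose that the complex $6\times6$ matrix $A=\begin{pmatrix}\varepsilon&\xi\\ \zeta&\mu\end{pmatrix}$ satisfies, on $\overline\Omega$,*

$$
\|A\|_{C^{0,\alpha}}\le\Lambda,\qquad \operatorname{Re}(A\eta\cdot\bar\eta)\ge\Lambda^{-1}|\eta|^2\quad(\eta\in\mathbb C^6).\tag{3}
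$$

*Let $J_e,J_m,G,\operatorname{curl}G\in C^{0,\alpha}(\overline\Omega;\mathbb C^3)$. Then every weak solution of (1) belongs to $C^{0,\alpha}(\overline\Omega)$, and*

$$
\|(E,H)\|_{C^{0,\alpha}(\overline\Omega)}\le C\Big(\|(E,H)\|_{L^2(\Omega)}+\|(G,\operatorname{curl}G,J_e,J_m)\|_{C^{0,\alpha}(\overline\Omega)}\Big),
$$

*where $C$ depends only on $\Omega,\Lambda,\omega$ and $\alpha$.*

### Earlier results and proofs

Hölder continuity was proved by Yin [13] for Lipschitz coefficients, and by Alberti and Capdeboscq [2] for $W^{1,3+\delta}$ coefficients.

The result for Hölder coefficients is the main theorem of Alberti [1, Theorem 1]. Up to replacing $\Lambda$ by $2\Lambda$, it is the case $\xi=\zeta=0$, $\alpha\le\frac12$, $\partial\Omega\in C^{1,1}$ of the theorem above. (The dependence of $C$ on the fixed exponent is implicit there; see the remark at the end.) The bianisotropic case is in [1, Section 3].

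Alberti first reduces to a topologically trivial domain. He then runs a bootstrap $L^2\to L^6\to C^{0,\alpha}$ that rests on four quoted results:

1. Helmholtz decompositions with boundary conditions [3];
2. the Gaffney–Friedrichs inequality in $W^{1,p}$, for $p=2$ and $p=6$ [3];
3. $W^{1,6}$ estimates for Dirichlet and conormal problems with complex coefficients [4];
4. boundary Schauder estimates for the same problems.

Yu and Tsering-xiao [14] treat all $\alpha\in(0,1)$, for real coefficients and $C^{1,1}$ domains. They use the same four tools and one more round of the bootstrap. Their treatment of div–curl systems [15] also combines a Helmholtz decomposition with quoted div–curl and Schauder-type estimates. Sil [10] takes another route: starting from Gaffney's inequality, he develops Campanato's method for second-order systems of differential forms, with Maxwell's system as an application.

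### What is new

The proof below uses none of the results 1–4. It has no vector potentials, no $L^p$ theory and no topological reduction.

After the boundary is flattened, Maxwell's equations enter only through the elementary Lemma 1. The rest is what one would write to prove the boundary Schauder estimate itself. Thus the whole theorem takes about as much work as item 4 alone, and items 1–3 are replaced by one line integral.

We take for granted only:

- the Lax–Milgram lemma;
- Lebesgue's differentiation theorem;
- basic Sobolev calculus, namely mollification and, on a rectangular box, traces, difference quotients, Poincaré's inequality and the embedding $H^3\subset C^1$.

As a by-product, the $C^{1,1}$ boundary assumed in [1, 14, 15] is relaxed to $C^{1,\alpha}$.

The individual devices are known. The $L^2$ bound for Poincaré's integral in three dimensions comes from the finite element literature [7]; see also [6]. Freezing coefficients in $L^2$ is Campanato's method [5]. Lemma 3 is Nirenberg's difference quotient argument [9], and the dyadic summation follows Wang [11]. That the gradient part of the field governs its regularity is the insight of [1, 12, 13]. Our contribution is to use this insight approximately and separately at each scale, so that no regularity of the remainder ever has to be proved.

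## 2. Reduction to a box

Put
$$U=E-G,\qquad u=(U,H),\qquad F=A\,(G,0)+(i\omega)^{-1}(J_e,\ \operatorname{curl}G-J_m).$$
Then $F\in C^{0,\alpha}(\overline\Omega;\mathbb C^6)$, and the equations become

$$
(\operatorname{curl}H,\,-\operatorname{curl}U)=i\omega\,(Au+F).\tag{4}
$$

By (2), the extension of $U$ by zero belongs to $H(\operatorname{curl},\mathbb R^3)$.

For $x\in\mathbb R^3$ with $x_3\ge0$, define
$$Q_r(x)=x+(-r,r)^3,\qquad D_r(x)=Q_r(x)\cap\{y_3>0\},\qquad \Gamma_r(x)=Q_r(x)\cap\{y_3=0\}.$$
Thus $D_r(x)$ is a box with side lengths between $r$ and $2r$, and $\Gamma_r(x)$ is either its bottom face or empty. This notation treats interior and boundary estimates together.

**Proposition.** *Let $z_3\ge0$. On $D_2(z)$, let $A$ satisfy (3), let $F\in C^{0,\alpha}$, and let $u=(U,H)\in H(\operatorname{curl},D_2(z))^2$ solve (4). Suppose that the extension of $U$ by zero belongs to $H(\operatorname{curl},Q_2(z))$. Then $u\in C^{0,\alpha}(\overline{D_1(z)})$ and*
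$$\|u\|_{C^{0,\alpha}(\overline{D_1(z)})}\le C(\alpha,\Lambda,\omega)\Big(\|u\|_{L^2(D_2(z))}+\|F\|_{C^{0,\alpha}(\overline{D_2(z)})}\Big).$$

*Proof of the Theorem from the Proposition.* Let $x_0\in\overline\Omega$.

- If $x_0\in\Omega$, put $z=(0,0,2)$ and $\Phi(y)=x_0+\rho(y-z)$.
- If $x_0\in\partial\Omega$, translate and rotate so that $x_0=0$ and $\Omega$ is locally $\{x_3>\gamma(x_1,x_2)\}$ with $\gamma\in C^{1,\alpha}$. Put $z=0$ and $\Phi(y)=\rho y+\gamma(\rho y_1,\rho y_2)e_3$.

For small $\rho>0$, the $C^{1,\alpha}$ diffeomorphism $\Phi$ maps $D_2(z)$ onto $\Omega\cap\Phi(Q_2(z))$. Its Jacobian matrix $P$ has determinant $\rho^3$. The usual change of variables for the curl (see [8, Section 3.9]) reads

$$
\tilde f:=P^T(f\circ\Phi),\qquad \operatorname{curl}\tilde f=\rho^3P^{-1}(\operatorname{curl}f)\circ\Phi.\tag{5}
$$

No second derivatives of $\Phi$ are needed here. Indeed, for smooth $f$ we have $\tilde f=\sum_j(f_j\circ\Phi)\nabla\Phi_j$. Then (5) follows from the chain rule and the identity $\operatorname{curl}(g\nabla h)=\nabla g\times\nabla h$, which holds in distributions for $g,h\in C^1$. Mollification extends (5) to $f\in H(\operatorname{curl})$.

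Apply (5) to $H$ and to the zero extension of $U$. Then $\tilde u=(\tilde U,\tilde H)$ solves (4) with
$$\tilde A=\rho^3P^{-1}(A\circ\Phi)P^{-T},\qquad \tilde F=\rho^3P^{-1}(F\circ\Phi),$$
where $P$ acts on each factor of $\mathbb C^3\times\mathbb C^3$. Moreover, the zero extension of $\tilde U$ lies in $H(\operatorname{curl},Q_2(z))$. Since $P$ is real and $P,P^{-1}\in C^{0,\alpha}$, the matrix $\tilde A$ satisfies (3) with a new constant.

The Proposition now bounds the $C^{0,\alpha}$ norm of $u$ on $\Omega\cap\Phi(Q_1(z))$. Finitely many of the open sets $\Phi(Q_1(z))$ cover $\overline\Omega$, and $E=U+G$. ∎

## 3. Proof of the Proposition

By linearity, assume $\|u\|_{L^2(D_2(z))}+\|F\|_{C^{0,\alpha}}\le1$. From now on, $C$ depends only on $\alpha,\Lambda,\omega$.

Fix $x\in D_1(z)$. For $0<r\le1$, write $Q_r,D_r,\Gamma_r$ for the sets centred at $x$, and note that $\overline{Q_r}\subset Q_2(z)$. We use the scaled norm
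$$\|f\|_r=r^{-3/2}\|f\|_{L^2(D_r)},$$
which satisfies $\|f\|_{r/2}\le3\|f\|_r$ and $\|f\|_r\le3\sup_{D_r}|f|$. Define potentials, gradients and test functions by

$$
\begin{aligned}
V_r&=\{w=(p,q)\in H^1(D_r;\mathbb C^2):\ p=0\text{ on }\Gamma_r\},\\
\mathcal G_r&=\{\nabla w=(\nabla p,\nabla q):\ w\in V_r\},\\
T_r&=\{\varphi\in V_r:\ \varphi=0\text{ near }\partial Q_r\}.
\end{aligned}
$$

By Poincaré's inequality, $\mathcal G_r$ is closed in $L^2(D_r;\mathbb C^6)$. For $s<r$, restriction maps $\mathcal G_r$ into $\mathcal G_s$, and extension by zero maps $T_s$ into $T_r$.

Let $a=A(x)$ and $b=F(x)$ be the frozen coefficients. For $\eta=(\eta',\eta'')\in\mathbb C^3\times\mathbb C^3$, write $\eta_j=(\eta'_j,\eta''_j)\in\mathbb C^2$. Then $(a\eta)_j=\sum_{l=1}^3a_{jl}\eta_l$ with $2\times2$ matrices $a_{jl}$. Taking $\eta_1=\eta_2=0$ in (3) shows that $a_{33}$ is invertible, with $|a_{33}^{-1}|\le\Lambda$.

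### 3.1. The field is almost a gradient

**Lemma 1.** *For $0<r\le1$:*

*(a) $\displaystyle\int_{D_r}(Au+F)\cdot\nabla\varphi=0$ for all $\varphi\in T_r$;*

*(b) $\displaystyle\min_{g\in\mathcal G_r}\|u-g\|_r\le Cr\,(1+\|u\|_r)$.*

*Proof.* We regard $U$ as extended by zero.

(a) Let $\varphi=(p,q)\in T_r$. Then $p\in H^1_0(D_r)$, and $q$ extends to an element of $H^1_0(Q_r)$ by reflection and a cutoff. By (4) and $\operatorname{div}\operatorname{curl}=0$,
$$i\omega\int_{D_r}(Au+F)\cdot\nabla\varphi=\int_{D_r}\operatorname{curl}H\cdot\nabla p-\int_{Q_r}\operatorname{curl}U\cdot\nabla q=0.$$

(b) Take as origin a point of $\Gamma_r$, or a point of $D_r$ if $\Gamma_r$ is empty. For a smooth field $f$ on $\overline{D_r}$, put
$$p(y)=\int_0^1f(ty)\cdot y\,dt.$$
If $f$ vanishes on $\Gamma_r$, then so does $p$. Subtracting $\nabla p(y)$ from $f(y)=\int_0^1\frac{d}{dt}\big(tf(ty)\big)\,dt$ gives Poincaré's formula
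$$f(y)-\nabla p(y)=\int_0^1t\,(\operatorname{curl}f)(ty)\times y\,dt.$$
By convexity, $\|h(t\,\cdot)\|_r\le t^{-3/2}\|h\|_r$ for $h\in L^2(D_r)$ and $0<t\le1$. Minkowski's inequality therefore yields

$$
\|f-\nabla p\|_r\le\operatorname{diam}(D_r)\int_0^1t^{-1/2}\,dt\ \|\operatorname{curl}f\|_r\le7r\,\|\operatorname{curl}f\|_r.\tag{6}
$$

Translate $U$ slightly upwards and $H$ slightly downwards, and mollify. This approximates both in $H(\operatorname{curl},D_r)$ by fields smooth on $\overline{D_r}$, and the approximants of $U$ vanish on $\Gamma_r$. Apply (6) to the approximants. Since the distance to $\mathcal G_r$ is continuous on $L^2$, we obtain in the limit
$$\min_{g\in\mathcal G_r}\|u-g\|_r\le7r\,\|(\operatorname{curl}U,\operatorname{curl}H)\|_r=7r|\omega|\,\|Au+F\|_r\le Cr(1+\|u\|_r).\qquad∎$$

### 3.2. Freezing the coefficients

**Lemma 2.** *For $0<r\le1$ there is $v\in\mathcal G_r$ such that $\|u-v\|_r\le Cr^\alpha(1+\|u\|_r)$ and*

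$$
\int_{D_r}(av+b)\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in T_r.\tag{7}
$$

*Proof.* By Lax–Milgram, there is $v\in\mathcal G_r$ with
$$\int_{D_r}(av+b)\cdot\bar h=\int_{D_r}(Au+F)\cdot\bar h\qquad\text{for all }h\in\mathcal G_r.$$
Lemma 1(a) gives (7). Let $g$ be the minimiser in Lemma 1(b), and take $h=v-g$. Then
$$\int_{D_r}ah\cdot\bar h=\int_{D_r}\big[a(u-g)+(A-a)u+(F-b)\big]\cdot\bar h.$$
On $D_r$ we have $|A-a|+|F-b|\le Cr^\alpha$. Hence (3) gives
$$\|v-g\|_r\le C\|u-g\|_r+Cr^\alpha(1+\|u\|_r).$$
The bound on $u-v$ follows from Lemma 1(b), because $r\le r^\alpha$. ∎

**Lemma 3.** *If $v\in\mathcal G_r$ and $\int_{D_r}av\cdot\nabla\varphi=0$ for all $\varphi\in T_r$, then $v\in C^1(\overline{D_{r/2}})$ and*
$$|v|+r|\nabla v|\le C\|v\|_r\qquad\text{on }D_{r/2}.$$

*Proof.* Scale to $r=1$ and write $v=\nabla w$ with $w\in V_1$. Let $\frac12\le s<t\le1$, and let $\chi\in C_c^\infty(Q_t)$ be a standard cutoff equal to $1$ on $Q_s$. Testing with $\chi^2\bar w$ gives Caccioppoli's inequality
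$$\|\nabla w\|_{L^2(D_s)}\le C(t-s)^{-1}\|w\|_{L^2(D_t)}.$$

Difference quotients of $w$ in the directions $y_1,y_2$ solve the same problem on slightly smaller boxes, so they obey the same inequality. Pass to the weak limit. For $j=1,2$ and $s<1$, the derivative $\partial_jw$ then lies in $V_s$, solves the same problem on $D_s$, and satisfies
$$\|\nabla\partial_jw\|_{L^2(D_s)}\le C(1-s)^{-1}\|\nabla w\|_{L^2(D_1)}.$$
Use this three times, on nested boxes. Every derivative of $w$ of order $1$ to $4$ that contains $\partial_3$ at most once is then bounded in $L^2(D_{1/2})$ by $C\|v\|_1$.

In the sense of distributions, the equation reads
$$\partial_3^2w=-a_{33}^{-1}\sum_{(j,l)\ne(3,3)}a_{jl}\,\partial_j\partial_lw.$$
So any derivative containing $\partial_3$ at least twice is a combination of derivatives of the same order with fewer factors $\partial_3$. By induction, $\|v\|_{H^3(D_{1/2})}\le C\|v\|_1$. Finally, $H^3\subset C^1$ on $D_{1/2}$ with a uniform constant, since the side lengths of this box lie in $[\frac12,1]$. ∎

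### 3.3. Summing over dyadic scales

Put
$$r_k=2^{-k},\qquad \delta_k=r_k^\alpha\,(1+\|u\|_{r_k}),\qquad S_k=\delta_0+\dots+\delta_k,$$
so that $1\le S_0\le2$.

For $k\ge1$, let $v_k$ be given by Lemma 2 with $r=r_k$. For $k=0$, take the constant field $v_0=\nabla(c\,y_3)\in\mathcal G_1$, where $c=-a_{33}^{-1}b_3$. Then $|v_0|\le C$. Also $v_0$ satisfies (7), because $(av_0+b)_3=0$ and $\int\partial_1\varphi=\int\partial_2\varphi=0$ for $\varphi\in T_1$. Thus, for all $k\ge0$,

$$
\|u-v_k\|_{r_k}\le C\delta_k.\tag{8}
$$

For $k\ge1$, the difference $v_k-v_{k-1}$ satisfies the hypothesis of Lemma 3 on $D_{r_k}$. By (8),

$$
|v_k-v_{k-1}|+r_k|\nabla(v_k-v_{k-1})|\le C(\delta_{k-1}+\delta_k)\qquad\text{on }D_{r_{k+1}}.\tag{9}
$$

**Boundedness.** Summing (9) gives $|v_k|\le CS_k$ on $D_{r_{k+1}}$. Together with (8), this yields
$$1+\|u\|_{r_{k+1}}\le CS_k,\qquad\text{and hence}\qquad S_{k+1}\le(1+Cr_{k+1}^\alpha)\,S_k.$$
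The product $\prod_k(1+Cr_k^\alpha)$ converges because $\alpha>0$. Therefore $S_k\le C$, so $\|u\|_{r_k}\le C$ and
$$\delta_k\le Cr_k^\alpha.$$

**Hölder continuity.** Insert this bound in (9). The sequence $v_k(x)$ converges to a vector $u^*(x)$, with
$$|u^*(x)|\le C,\qquad |v_k(x)-u^*(x)|\le Cr_k^\alpha.$$
Since $\nabla v_0=0$ and $\alpha<1$, (9) also gives
$$|\nabla v_k|\le C\sum_{j=1}^kr_j^{\alpha-1}\le Cr_k^{\alpha-1}\qquad\text{on }D_{r_{k+1}}.$$
Hence $|v_k-u^*(x)|\le Cr_k^\alpha$ on $D_{r_{k+1}}$, and (8) gives $\|u-u^*(x)\|_{r_{k+1}}\le Cr_k^\alpha$. We also have $\|u-u^*(x)\|_1\le C$. Comparing $r$ with the next larger dyadic radius, we obtain

$$
r^{-3/2}\|u-u^*(x)\|_{L^2(D_r(x))}\le Cr^\alpha\qquad(0<r\le1).\tag{10}
$$

This holds at every $x\in D_1(z)$ with the same constant. By Lebesgue's differentiation theorem, $u=u^*$ almost everywhere.

Now let $x,x'\in D_1(z)$ with $0<r=|x-x'|\le\frac12$. The box $D_r(x')$ lies in $D_{2r}(x)$ and has volume at least $r^3$. By (10),
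$$|u^*(x)-u^*(x')|\le r^{-3/2}\Big(\|u-u^*(x)\|_{L^2(D_{2r}(x))}+\|u-u^*(x')\|_{L^2(D_r(x'))}\Big)\le Cr^\alpha.$$
For $|x-x'|>\frac12$, the bound $|u^*(x)-u^*(x')|\le C|x-x'|^\alpha$ follows from $|u^*|\le C$. So $u^*$ extends to $\overline{D_1(z)}$ with $C^{0,\alpha}$ norm at most $C$. This proves the Proposition, and with it the Theorem. ∎

**Remark (the constant must depend on $\alpha$).** This is so in the setting of [1] as well. Take $A=I$, $G=0$ and $\psi\in C_c^\infty(\Omega)$. Then (1) is solved by
$$E=\nabla\partial_1\psi,\qquad H=i\omega\operatorname{curl}(\psi e_1),\qquad J_e=-i\omega(\Delta\psi)e_1,\qquad J_m=i\omega H.$$
Recall that $\|\psi\|_{H^2}+\|\nabla\psi\|_\infty\le C\|\Delta\psi\|_\infty$. If the constant in the Theorem were independent of $\alpha$, letting $\alpha\to0$ would give $\|\nabla\partial_1\psi\|_\infty\le C\|\Delta\psi\|_\infty$ for all such $\psi$. This inequality is well known to be false.
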